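\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{{\bf E}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\su}[2]{\langle #1,#2\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Level statistics of one-dimensional Schr\"odinger operators with arbitrary critically decaying potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the potentials of critical size $n^{-1/2}$ that produce random matrix statistics. The potential may be deterministic, or random with arbitrary dependence. The only standing assumption is an $L^p$ bound, $p>2$, on its Fourier sums. We show:
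(i) if these sums, taken at a random frequency, satisfy the central limit theorem, then the eigenvalues have $\mathrm{Sine}_\beta$ statistics, already for a single sample;
(ii) conversely, if the eigenvalues of two consecutive truncations have the corresponding joint limit, then the central limit theorem holds.
The criterion is verified for twisted random multiplicative functions and for an explicit potential supported on the integers $2^a3^b$. It fails for the Rudin--Shapiro sequence.
\end{abstract}

\section{Introduction}
\subsection{Background}
We consider the operator
\[
(Hu)(n)=u(n+1)+u(n-1)+V(n)u(n),\qquad u(0)=0,
\]
and its restriction $H_N$ to $\{1,\dots,N\}$. The potential has size $n^{-1/2}$ in mean square. For random potentials this is the rate at which pure point and singular continuous spectrum meet \cite{KU,KLS}. It is also the rate at which random matrix statistics appear:

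(i) Killip--Stoiciu \cite{KS} obtained the limit of the circular $\beta$-ensemble for CMV matrices with independent coefficients.

(ii) Kritchevski--Valk\'o--Vir\'ag \cite{KVV} obtained the $\mathrm{Sine}_\beta$ process of \cite{VV} for $H_N$ with independent entries. See \cite{Han} for other variance profiles.

(iii) Kotani--Nakano \cite{KN} treated the continuum operator with potential $t^{-1/2}F(X_t)$, where $X_t$ is a Brownian motion on a compact manifold. Slower decay gives Poisson statistics \cite{KN2}.

The limits in (i)--(iii) are the same family of point processes \cite{N,VV2}. Each proof uses independence or the Markov property to construct martingales in the space variable. This leaves open which property of the potential is responsible for the limit. It also gives no access to strongly dependent or deterministic potentials, for which the literature has concentrated on the spectral type (see \cite{FL} and its references).

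We show that the responsible property is a linear one. Random matrix statistics occur precisely when the trigonometric sums $\sum V(n)e^{2ikn}$ are asymptotically Gaussian as functions of $k$, as in the theorem of Salem and Zygmund \cite{SZ}.

\subsection{The criterion}
Let $V(1),\dots,V(N)$ be real random variables. They may depend on $N$ and on each other in any way, and may be constants. Let $k$ be uniform on $(0,\pi)$ and independent of $V$. The symbols $\E$ and $\|\cdot\|_p$ refer to both $V$ and $k$. For an interval of integers $J$ we set
\[
F_J(k):=\sum_{n\in J}V(n)e^{2ikn}.
\]
We work under the following assumption.

\medskip
{\it {\bf (A)} There are $p>2$ and deterministic weights $\omega(n)=\omega_N(n)\ge0$ such that, with $\omega(J):=\sum_{n\in J}\omega(n)$,

(1) $\omega((sN,tN])\to\log(t/s)$ as $N\to\infty$, for all $0<s<t\le1$;

(2) for each $s>0$, all large $N$ and all intervals $J\subset(sN,N]$,
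\[
\|F_J(k)\|_p+\|F_J(0)\|_p\le C_s\,\omega(J)^{1/2}.
\]}

\noindent
The basic case is $\omega(n)=1/n$. Other weights accommodate sparse potentials.

We look at the spectrum near the energy $2\cos k$ through
\[
\xi_N:=\sum_{E\in\operatorname{spec}H_N}\delta_{N(2\cos k-E)/\sin k}.
\]
Let $\xi'_N$ be the same sum over the spectrum of the submatrix $H_{N-1}$ of $H_N$.

\begin{definition}
A \emph{log-Brownian motion of variance $v$} is a continuous complex process $(W_t)_{0<t\le1}$ with $W_1=0$ and independent, centered, rotation invariant Gaussian increments satisfying $\E|W_t-W_s|^2=v\log(t/s)$.
\end{definition}

Let $W$ have variance $2/\beta$. By \cite{KS,KN}, the equation
\begin{equation}\label{KSeq}
d\Psi_t(x)=x\,dt+2\im\big[(e^{-i\Psi_t(x)}-1)\,dW_t\big],\qquad\Psi_0(x)=0,
\end{equation}
has a unique solution with $\Psi_t(0)=0$ and $\E\Psi_t(x)=xt$ that is continuous and strictly increasing in $x$ for $t>0$. Take $\vartheta$ uniform on $[0,2\pi)$ and independent of $W$, and set
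\[
\Theta^\beta(x):=\vartheta+\Psi_1(x),\qquad
\xi^\beta_\gamma:=\{x\in\R:\Theta^\beta(x)\in\gamma+2\pi\Z\}.
\]
Each $\xi^\beta_\gamma$ is a $\mathrm{Sine}_\beta$ process with mean spacing $2\pi$ \cite{KS,N}. For $\beta=1,2,4$ it is the bulk limit of GOE, GUE and GSE. Different values of $\gamma$ correspond to different boundary conditions.

\begin{theorem}\label{main}
Assume (A). Let $\sigma:(0,\pi)\to(0,\infty)$ be measurable and put
\[
\beta(k):=\frac{8\sin^2k}{\sigma(k)^2}.
\]
The following statements, for $N\to\infty$, are equivalent.

(a) Jointly with $k$, and in the sense of finite-dimensional distributions,
\[
\big(F_{(sN,tN]}(k)\big)_{0<s<t\le1}\stackrel{d}{\to}\big(\sigma(k)(Z_t-Z_s)\big)_{0<s<t\le1},
\]
where $Z$ is a log-Brownian motion of variance $1$ independent of $k$.

(b) $(k,\xi_N,\xi'_N)\stackrel{d}{\to}\big(k,\xi^{\beta(k)}_0,\xi^{\beta(k)}_{2k}\big)$.
\end{theorem}

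No average over the potential is needed to see the limit. Write the eigenvalues of $H_N$ in $(-2,2)$ as $2\cos k_j$ with $k_j$ increasing. Let $p_\beta$ be the law of the spacing between consecutive points of $\mathrm{Sine}_\beta$.

\begin{corollary}\label{single}
Assume (A) and (a). Then (b) holds conditionally on $V$, in probability. Moreover, for every compact interval $I\subset(0,\pi)$ and every $f\in C_c^2(0,\infty)$,
\[
\frac1N\sum_{k_j\in I}f\big(2N(k_{j+1}-k_j)\big)\to\int_I\frac{dk}\pi\int f\,dp_{\beta(k)}
\qquad\text{in probability}.
\]
\end{corollary}

\begin{remark}
If $\sigma$ is constant, the words ``jointly with $k$'' can be omitted from (a). See Lemma \ref{reform}.
\end{remark}

\begin{remark}
The reference energy is averaged, since for a deterministic potential there is no other source of randomness. Theorem \ref{main} therefore does not contain the fixed-energy theorems of \cite{KVV,KN}, and we treat only the lattice operator. The implication (b)$\Rightarrow$(a) uses both spectra. We do not know whether $\xi_N$ alone suffices.
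\end{remark}

\subsection{Examples}
\begin{corollary}\label{examples}
Let $\lambda>0$. Each of the following potentials satisfies (A).

(1) $V(n)=\lambda X_n/\sqrt n$, where the $X_n$ are i.i.d.\ with mean $0$, variance $1$ and a finite moment of some order $p>2$.

(2) $V(n)=\lambda\sqrt{2/n}\,\re(\mathsf f(n)e^{in\alpha})$. Here $\mathsf f$ is completely multiplicative, with independent values uniform on the unit circle at the primes, and $\alpha$ is an independent uniform angle.

(3) $V(n_j)=(-1)^j\lambda\,(\log2\log3/\log n_j)^{1/2}$, where $n_1<n_2<\cdots$ are the integers $2^a3^b>1$, and $V=0$ elsewhere.

(4) $V(n)=\lambda\epsilon_n/\sqrt n$, where $\epsilon_n=\pm1$ is the Rudin--Shapiro sequence.

In cases (1)--(3), statement (b) holds with $\beta(k)=8\sin^2k/\lambda^2$. In case (4) it fails for every choice of the function $\beta$.
\end{corollary}

The Rudin--Shapiro sequence has the same autocorrelations as the sequence in (1). Thus the power spectrum determines the only possible $\beta$, but it does not determine whether (b) holds.

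The proof keeps the framework of \cite{KS,KN}, which is to study the relative Pr\"ufer phase. We also use the description of $\mathrm{Sine}_\beta$ by a canonical system \cite{VV2}. The absence of martingales creates three difficulties.

First, a central limit theorem for sums does not in general control products of matrices, because of the L\'evy area. We expand the product to second order, in the manner of Lyons \cite{Ly} and Davie \cite{D}. The area is then the conjugate function of $|F_J|^2$, an identity familiar from nonlinear Fourier analysis \cite{MTT}. By M.~Riesz's theorem it contributes only a rotation.

Second, the solution coming from $n\ll N$ is not independent of the later potential, and might follow a contracting direction. We exclude this by Carmona's spectral averaging identity \cite{C,LS}.

Third, the limit noise must be shown to be independent of several auxiliary phases. We deduce this from the invariance of the law of $k$ under shifts of order $1/N$. Together with de Branges' uniqueness theorem, the same invariance gives the converse.

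Section 2 fixes notation, and Sections 3 and 4 study the limit points under (A) alone. Sections 5 and 6 prove the two implications, and Section 7 proves the corollaries. Below, $I$ is a compact interval in $(0,\pi)$ and $1_I$ is the indicator of $\{k\in I\}$. Constants may depend on $I$ and $s$. By H\"older's inequality we may assume $2<p\le3$.

\section{Preliminaries}
\subsection{Pr\"ufer variables}
For $a\in\R$ and $w\in\C$ we write
\[
\su aw:=\begin{pmatrix}ia&w\\\bar w&-ia\end{pmatrix},\qquad R(a):=\exp\su a0 .
\]
Then $\su aw^2=(|w|^2-a^2)\,\mathrm{Id}$. Matrices act on $\C\cup\{\infty\}$ by M\"obius maps, denoted by a dot. Let $\cS$ be the compact space of holomorphic maps from the upper half-plane to the closed unit disc.

For $x\in\C$, let $u$ solve $Hu=E_xu$ with $u(1)=1$, where $E_x:=2\cos k-x\sin k/N$. Put
\[
e_n:=e^{2ik(N+1-n)},\qquad A^\pm_n(x):=e^{\pm ik(N+1-n)}\big(e^{\pm ik}u(n)-u(n-1)\big).
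\]
The eigenvalue equation becomes
\begin{equation}\label{rec}
\binom{A^+_{n+1}}{A^-_{n+1}}=\Big(\mathrm{Id}+\Big(\frac{V(n)}{2\sin k}+\frac x{2N}\Big)\Sigma_n\Big)\binom{A^+_n}{A^-_n},
\qquad\Sigma_n:=\su1{-ie_n}.
\end{equation}
Note that $\Sigma_n^2=0$. For $n\ge2$, the ratio $r_n(x):=u(n-1)/u(n)$ is the last diagonal entry of $(E_x-H_{n-1})^{-1}$. It maps the upper half-plane into itself, so
\begin{equation}\label{br}
b_n:=\frac{A_n^+}{A_n^-}=e_n\,\frac{e^{ik}-r_n}{e^{-ik}-r_n}\in\cS .
\end{equation}

For real $x$ we have $A_n^-=\overline{A_n^+}$, and the ratio $A^+_{n+1}/A^+_n$ avoids $(-\infty,0]$. Summing twice the principal arguments of these ratios, we write $b_n(x)=e^{i\Theta_n(x)}$ with $\Theta_n$ continuous. By Green's formula,
\begin{equation}\label{deriv}
\Theta_n'(x)=\frac{2\sin^2k}{N|A_n^+|^2}\sum_{m<n}u(m)^2 .
\end{equation}
The processes $\xi_N$ and $\xi_N'$ are the sets on which $\Theta_{N+1}$ lies in $2\pi\Z$ and in $2k+2\pi\Z$, respectively.

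\begin{lemma}\label{carmona}
Fix $x\in\R$. For large $N$ and $1\le m<n\le N+1$,
\[
\E\Big[1_I\frac{|A_m^+(0)|^2}{|A_n^+(0)|^2}\Big]\le C,\qquad
\E\big[1_I|\Theta_n(x)-\Theta_n(0)|\big]\le C|x|\frac nN .
\]
\end{lemma}
\begin{proof}
Let $\rho_n:=u(n)^2+u(n-1)^2$ and $\|u\|^2:=\sum_{m<n}u(m)^2$, regarded as functions of the energy $E$. The line through $(u(n),u(n-1))$ turns monotonically with speed $\|u\|^2/\rho_n$. Fix a position of this line with $u(n-1)\neq0$. The energies at which it is attained are the eigenvalues of $H_{n-1}$ with its last diagonal entry changed. Hence $u(m)^2/\|u\|^2$ sums to $1$ over them. Integration over the position gives
\[
\int_\R\frac{u(m)^2}{\rho_n}\,dE=\pi,\qquad1\le m<n .
\]
Now use $(1-|\cos k|)\rho_n\le|A^+_n|^2\le2\rho_n$ and (\ref{deriv}). The change of variables from $k$ to $E_x$ has derivative bounded away from $0$ on $I$.
\end{proof}

\subsection{The Brownian model}
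Let $U:(0,1]\to SU(1,1)$ be a continuous path with $U_1=\mathrm{Id}$. Define $K$ and $Q$ by
\begin{equation}\label{canon}
K_t:=U_t\su10U_t^{-1},\qquad-\partial_tQ_t(x)=\frac x2\,Q_t(x)K_t,\qquad Q_1(x)=\mathrm{Id},
\end{equation}
and put
\[
\Lambda_{s,t}(x):=U_t^{-1}Q_t(x)^{-1}Q_s(x)U_s,\qquad
U^y_t:=\Lambda_{t,1}(y)R\big(-y(1-t)/2\big)\quad(y\in\R).
\]
The matrix $K_t$ and the point $U_t\cdot0$ of the disc determine each other. They determine $U_t$ up to a factor $R(a)$ on the right.

After a Cayley transform, (\ref{canon}) is a canonical system in the variable $1-t$, whose Hamiltonian has constant positive determinant. In particular, for $s<t$ and $\im x\ge0$, the matrix $\Lambda_{s,t}(x)$ maps the closed disc into itself.

Now let $W$ be a log-Brownian motion of variance $2/\beta$. Let $T^W_{s,t}$ solve the Stratonovich equation $dT=\su0{\circ dW_t}T$ with $T_{s,s}=\mathrm{Id}$, and put $U^W_t:=T^W_{t,1}$. In the time $-\log t$, the path $U^W_t\cdot0$ is a hyperbolic Brownian motion and $U^W$ is its horizontal lift. Hence $W$ is a measurable function of that path \cite[Ch.~2]{Hs}. Also $\|T^W_{s,u}\|\to\infty$ in probability as $s\to0$.

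For $U=U^W$, It\^o's formula gives the following two facts.

(i) For real $x$, the action of $\Lambda_{s,t}(x)$ on the circle lifts to the increasing flow $\Phi^x_{s,t}:\R\to\R$ of
\begin{equation}\label{flow}
d\phi=x\,dt+2\im(e^{-i\phi}dW_t).
\end{equation}

(ii) The path $U^y$ equals $U^{W^y}$, where $dW^y_t:=e^{iy(1-t)}dW_t$.

\begin{lemma}\label{model}
Let $\vartheta$ be uniform on $[0,2\pi)$ and independent of $W$. As $u\to0$, the function $x\mapsto\Phi^x_{u,1}(\vartheta)$ converges in distribution to $\Theta^\beta$, locally uniformly and modulo a constant in $2\pi\Z$.
\end{lemma}
\begin{proof}
Put $\phi_t:=\Phi^0_{u,t}(\vartheta)$ and $dB:=e^{-i\phi_t}dW$. On $[u,1]$, the process $B$ has the increments of a log-Brownian motion and is independent of $\vartheta$. Since $\phi_1=\vartheta+2\im(B_1-B_u)$, the point $e^{i\phi_1}$ is uniform and independent of $B$.

The difference $\Phi^x_{u,t}(\vartheta)-\phi_t$ solves (\ref{KSeq}) driven by $B$, starting from $0$ at time $u$. Extend $B$ independently to $(0,u]$, and compare with the solution $\Psi$ started at time $0$. The difference of the two solutions is a martingale of constant sign. Its mean absolute value is therefore $\E|\Psi_u(x)|=u|x|$. Monotonicity in $x$ and continuity of $\Psi_1$ make the convergence locally uniform.
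\end{proof}

\begin{lemma}\label{mixing}
Suppose that $W$ is a log-Brownian motion conditionally on a random variable $\kappa$. If $(\kappa,X,W)$ and $(\kappa,X,W^y)$ have the same law for all $y\in2\pi\Z$, then $X$ and $W$ are conditionally independent given $\kappa$.
\end{lemma}
\begin{proof}
Let $g$ be a bounded continuous function of finitely many increments. By the Riemann--Lebesgue lemma, the conditional covariances between increments of $W$ and of $W^y$ vanish as $y\to\infty$. Therefore $g(W^y)\to\E[g(W)|\kappa]$ weakly in $L^2$. Let $y\to\infty$ in the identity $\E[h(\kappa,X)g(W)]=\E[h(\kappa,X)g(W^y)]$.
\end{proof}

\section{A priori estimates}
Fix $s>0$, and let $J\subset(sN,N]$ be an interval of integers. Put $Y_n:=V(n)\Sigma_n/(2\sin k)$. Let $T_J\in SU(1,1)$ be the product of the matrices $\mathrm{Id}+Y_n$, $n\in J$, with larger $n$ on the left. Its terms of first and second order are
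\begin{equation}\label{levels}
Y_J:=\sum_{n\in J}Y_n=\su{S_J}{W_J},\qquad
Y^{(2)}_J:=\sum_{\substack{m,n\in J\\m<n}}Y_nY_m=\tfrac12Y_J^2+\su{G_J}{M_J}.
\end{equation}
Multiplying out, we find
\[
S_J=\frac{F_J(0)}{2\sin k},\qquad
W_J=\frac{-ie^{2ik(N+1)}\overline{F_J(k)}}{2\sin k},\qquad
G_J=-\frac{\cH(|F_J|^2)(k)}{8\sin^2k},
\]
\[
M_J=-\frac1{4\sin^2k}\sum_{n\in J}V(n)e_n\Big(\sum_{m\in J,\,m<n}V(m)-\sum_{m\in J,\,m>n}V(m)\Big).
\]
Here $\cH$ is the conjugate function operator on $\pi$-periodic functions, so that $\cH\cos2jk=\sin2jk$. It is bounded on $L^r$ for $1<r<\infty$.

We attach a tree to $J$. If $J$ has more than one element, split it into consecutive pieces $J_-,\{n\},J_+$ with $\omega(J_\pm)\le\omega(J)/2$. Discard empty pieces, and repeat inside each piece by the same rule. The nodes at depth $d$ are disjoint and have weight at most $2^{1-d}\omega(J)$. Hence
\begin{equation}\label{tree}
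\sum_{J'\text{ at depth }d}\omega(J')^{p/2}\le C\,2^{-d(p/2-1)}\omega(J)^{p/2}.
\end{equation}
Every initial segment of $J$ is a disjoint union of nodes, with at most two at each depth.

Fix $q$ with $1<q<2^{p/2-1}$, and define
\[
\nu(J):=\|Y_J\|+\|Y^{(2)}_J\|^{1/2},\qquad
\Gamma(J):=\sum_{d\ge0}q^d\sum_{J'\text{ at depth }d}\nu(J')^p .
\]
Let $F^*_J$ be the maximum of $|F_{J'}(0)|$ over all subintervals $J'$ of $J$.

\begin{lemma}\label{moments}
$\E(F_J^*)^p+\E[1_I\Gamma(J)]\le C\omega(J)^{p/2}$.
\end{lemma}
\begin{proof}
We have $F^*_J\le4\sum_d\max_{J'\text{ at depth }d}|F_{J'}(0)|$. The first bound follows from (A) and (\ref{tree}).

By (\ref{tree}) again, the second follows once $\E[1_I\nu(J)^p]\le C\omega(J)^{p/2}$. For $S_J$ and $W_J$ this is (A). For $G_J$, use the boundedness of $\cH$ on $L^{p/2}$.

For $M_J$, put $w:=\sum_{n\in J}V(n)^2$. Parseval's identity gives
\[
\E[1_I|M_J|^2\,|\,V]\le C(F_J^*)^2w,\qquad\E w^{p/2}\le\E|F_J(k)|^p .
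\]
Since $p/2\le2$, the Jensen and Cauchy--Schwarz inequalities yield $\E[1_I|M_J|^{p/2}]\le C\omega(J)^{p/2}$.
\end{proof}

The next lemma is deterministic.

\begin{lemma}\label{sewing}
There are constants $c_0,C_0,C>0$ such that $\Gamma(J)\le c_0$ implies
\[
\|T_J-\mathrm{Id}-Y_J-Y^{(2)}_J\|\le C_0\Gamma(J),\qquad
\|Y_{J'}\|+\|T_{J'}-\mathrm{Id}\|\le C\,\Gamma(J)^{1/p}
\]
for every initial segment $J'$ of $J$.
\end{lemma}
\begin{proof}
Let $D_J:=T_J-\mathrm{Id}-Y_J-Y_J^{(2)}$, which vanishes for singletons. We argue by induction on the tree, with $c_0\le1$. Let $J_1,J_2,J_3$ be the children of $J$ from left to right. Then
\[
T_J=T_{J_3}T_{J_2}T_{J_1},\qquad
Y^{(2)}_J=\sum_iY^{(2)}_{J_i}+\sum_{i>l}Y_{J_i}Y_{J_l},\qquad
\Gamma(J)\ge q\sum_i\Gamma(J_i).
\]
Removing the $D_{J_i}$ from the three factors changes the product by at most
\[
(1+2c_0^{1/p}+C_0c_0)^2\sum_i\|D_{J_i}\| .
\]
The remaining product differs from $\mathrm{Id}+Y_J+Y_J^{(2)}$ by terms of order at least three. Since $p\le3$, these are bounded by $C_1\max_i\nu(J_i)^3\le C_1\sum_i\Gamma(J_i)$, with an absolute constant $C_1$.

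Choose $C_0=2C_1/(q-1)$. Then choose $c_0$ so small that the displayed square is at most $(1+q)/2$. We obtain $\|D_J\|\le qC_0\sum_i\Gamma(J_i)\le C_0\Gamma(J)$.

For a node $J''$ at depth $d$ it follows that $\|Y_{J''}\|+\|T_{J''}-\mathrm{Id}\|\le C(q^{-d}\Gamma(J))^{1/p}$. These bounds are summable in $d$, and $J'$ uses at most two nodes at each depth. This proves the second estimate.
\end{proof}

\section{Limit points}
\subsection{Tightness}
Let $\cD_m$ be the partition of $(0,1]$ by the points $2^{-j/2^m}$, $j\ge0$. We call these points, and the intervals between any two of them, \emph{dyadic}. For $J=(s,t]$ we write $NJ:=(sN,tN]$ and $\ell(J):=\log(t/s)$. For a dyadic interval $J_0$, Lemma \ref{moments} gives
\begin{equation}\label{small}
\limsup_{N\to\infty}\sum_{J\in\cD_m,\,J\subset J_0}\Big(\E(F^*_{NJ})^p+\E[1_I\Gamma(NJ)]\Big)\le C\,2^{-m(p/2-1)} .
\end{equation}

By Lemma \ref{sewing} with one fixed large $m$, the process $t\mapsto T_{(tN,N]}$ is bounded in probability, uniformly on $[s,1]$. Letting $m$ grow then shows that it is tight for locally uniform convergence on $(0,1]$, with continuous limit points. The same holds for $S_{(tN,N]}$ and $W_{(tN,N]}$.

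Any sequence of values of $N$ therefore has a subsequence along which the following converge jointly in distribution:

(i) $k$, the phase $e^{2ik(N+1)}$, and the three processes above;

(ii) $G_{NJ}$ and $M_{NJ}$ for dyadic $J$;

(iii) $b_n\in\cS$, $e^{i\Theta_n(0)}$ and $\Theta_n(x)-\Theta_n(0)$, for $n=\lfloor tN\rfloor+1$ with $t$ dyadic and $x$ rational (use Lemma \ref{carmona}).

The law of $k$ does not depend on $N$, so fixed measurable functions of $k$ may be added to this list. By Skorohod's theorem we take the convergence to be almost sure.

We call the result a \emph{limit point}, and use the following notation for it.
\begin{itemize}
\item The phase in (i) tends to $\zeta$, and $T_{(tN,N]}\to U_t$. We put $T_{(s,t]}:=U_t^{-1}U_s$.
\item $S_J,W_J,G_J,M_J,Y_J$ are the limits for $NJ$. The $W_J$ are the increments of a continuous process $W$ with $W_1=0$.
\item The limits in (iii) are $b_t$, $e^{i\theta_t}$ and $\psi_t(x)$.
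\end{itemize}
The limit of $\overline{F_{NJ}(k)}$ is $2i\sin k\,\bar\zeta W_J$.

\begin{lemma}\label{expansion}
Fix a dyadic interval $J_0$, and let sums run over $J\in\cD_m$ with $J\subset J_0$. As $m\to\infty$, the sums
\[
\sum\big\|T_J-\mathrm{Id}-Y_J-\tfrac12Y_J^2-\su{G_J}{M_J}\big\|,\quad
\sum\|Y_J\|^3,\quad\sum M_J,\quad\sum S_JW_J
\]
tend to $0$ in probability. The sum $\sum(|G_J|+|M_J|+|S_JW_J|)$ is bounded in probability.
\end{lemma}
\begin{proof}
The first two limits follow from (\ref{small}) and Lemma \ref{sewing}. The last assertion follows from $\E[1_I\nu(NJ)^2]\le C\omega(NJ)$.

Before the limit $N\to\infty$ is taken, the third and fourth sums have the form $(\sin k)^{-2}\sum_nc_nV(n)e_n$. The $c_n$ do not depend on $k$, and $|c_n|\le C\max_JF^*_{NJ}$. Apply Parseval's identity conditionally on $V$, and then (\ref{small}).
\end{proof}

\subsection{Dependence on the energy}
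From now on $K$, $Q$, $\Lambda$ and $U^y$ are built from the limit path $U$ as in (\ref{canon}).

\begin{lemma}\label{energy}
The transfer matrix of (\ref{rec}) across $(sN,tN]$ converges to $\Lambda_{s,t}(x)$. The convergence is locally uniform in $0<s\le t\le1$ and $x\in\C$.
\end{lemma}
\begin{proof}
Write the transfer matrix across $[n,N]$ as $Q^{(n)}U^{(n)}$, with $U^{(n)}:=T_{[n,N]}$. Since $\Sigma_n^2=0$,
\[
Q^{(n)}=Q^{(n+1)}\Big(\mathrm{Id}+\frac x{2N}\,U^{(n+1)}\Sigma_n\big(U^{(n+1)}\big)^{-1}\Big).
\]
The partial sums of $e_n$ are bounded by $1/\sin k$, and $U^{(n)}$ converges uniformly to a continuous path. Thus the off-diagonal part of $\Sigma_n$ averages out, and
\[
\frac1N\sum_{n>tN}U^{(n+1)}\Sigma_n\big(U^{(n+1)}\big)^{-1}\to\int_t^1K_\tau\,d\tau
\]
locally uniformly in $t$. The summands are bounded. Summation by parts and Gronwall's inequality now give $Q^{(\lfloor tN\rfloor+1)}\to Q_t$.
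\end{proof}

\begin{lemma}\label{shift}
Let $y\in2\pi\Z$. Then $W^y$ exists as a limit in probability of Riemann sums, and
\[
(k,S,\zeta,W)\stackrel d=(k,S,\zeta,W^y),\qquad(k,U)\stackrel d=(k,U^y).
\]
Limits of random variables that depend only on $V$ may be adjoined to $S$.
\end{lemma}
\begin{proof}
Replace $k$ by $k'=k+y/(2N)$. This changes the law of $(V,k)$ by $O(1/N)$ in total variation, and does not affect the limits $k$, $S$, $\zeta$.

It multiplies $e_n$ by $e^{iy(N+1-n)/N}$. Freeze this factor on each interval $NJ$ with $J\in\cD_m$. By Parseval's identity, the resulting error in the Fourier sum over $NJ_0$ is $O(2^{-m})$ in $L^2$. This proves the first identity.

Next, $2\cos k'=E_x$ with $x=y+O(1/N)$. At this energy, the variables $A_n^\pm$ built from $k'$ equal $e^{\pm iy(N+1-n)/(2N)}$ times those built from $k$, up to a relative error $O(1/N)$. By Lemma \ref{energy}, the matrix $T_{(tN,N]}$ built from $k'$ converges to $U^y_t$.
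\end{proof}

\begin{lemma}\label{reform}
Statement (a) holds if and only if, for every limit point, $W$ is a log-Brownian motion of variance $2/\beta(k)$ conditionally on $k$. In that case $W$ is conditionally independent of $S$ given $k$. If $\sigma$ is constant, the joint convergence with $k$ in (a) is automatic.
\end{lemma}
\begin{proof}
Statement (a) says that $\bar\zeta W$ is such a Brownian motion. Suppose that one of $W$ and $\bar\zeta W$ is one. By Lemmas \ref{shift} and \ref{mixing}, it is conditionally independent of $(S,\zeta)$. By rotation invariance, the other process has the same conditional law and the same independence.

For the last assertion, apply Lemma \ref{mixing} to $2i\sin k\,\bar\zeta W$, with $\kappa$ constant and $X=k$.
\end{proof}

\section{From Fourier sums to level statistics}
In this section we assume (a) and fix a limit point.

\subsection{Identification of the transfer matrices}
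\begin{proposition}\label{ident}
There is a continuous real process $\chi$ with $\chi_1=0$, and a process $\widetilde W$ that is a log-Brownian motion of variance $2/\beta(k)$ conditionally on $(k,\chi)$, such that
\[
T_{(s,t]}=R(\chi_t)\,T^{\widetilde W}_{s,t}\,R(-\chi_s).
\]
\end{proposition}
\begin{proof}
We first compute the area. Fix a dyadic $J_0$ and consider
\[
\sum_{J\in\cD_m,\,J\subset J_0}|F_{NJ}(k)|^2-\sigma(k)^2\ell(J_0).
\]
By (a) and the quadratic variation of $Z$, this tends to $0$ in probability as $N\to\infty$ and then $m\to\infty$. By (A) and Minkowski's inequality the sum is bounded in $L^{p/2}$, and by Fatou's lemma so is $\sigma^2$. The convergence therefore holds in $L^r$ for $1<r<p/2$. Applying $\cH$, we obtain for the limit point
\begin{equation}\label{area}
\sum_{J\in\cD_m,\,J\subset J_0}G_J\to g\,\ell(J_0)\quad\text{in probability},\qquad
g:=-\frac{\cH(\sigma^2)(k)}{8\sin^2k}.
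\end{equation}

Define $\chi$ by $\chi_1=0$ and $\chi_t-\chi_s=S_{(s,t]}+g\log(t/s)$, and set $d\widetilde W:=e^{-2i\chi}dW$. By Lemma \ref{reform}, $\widetilde W$ has the stated conditional law.

Fix a dyadic $s$. Let $J_i=(t_{i-1},t_i]$ be the intervals of $\cD_m$ in $(s,1]$, with $t_0=s$. Put
\[
P_i:=R(\chi_{t_i}-\chi_{t_{i-1}})\exp\su0{W_{J_i}},\qquad\Pi_l:=P_l\cdots P_1 .
\]
The matrix $R(-\chi_{t_l})\Pi_lR(\chi_s)$ is the ordered product of the factors $\exp\su0{e^{-2i\chi_{t_{i-1}}}W_{J_i}}$. Conditionally on $(k,\chi)$, this is a standard approximation scheme with independent Gaussian increments. It converges to $T^{\widetilde W}_{s,t}$ uniformly in probability.

Expanding $P_i$ to second order and using Lemma \ref{expansion}, we get
\[
T_{J_i}-P_i=\mathcal E_i+\mathcal E_i',\qquad
\mathcal E_i:=\big\langle G_{J_i}-g\,\ell(J_i),\;M_{J_i}-iS_{J_i}W_{J_i}\big\rangle,
\]
where $\sum_i\|\mathcal E_i'\|\to0$ in probability. Telescoping gives
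\[
\Pi_l^{-1}T_{(s,t_l]}-\mathrm{Id}=\sum_{i\le l}\Pi_i^{-1}(\mathcal E_i+\mathcal E'_i)\,T_{(s,t_{i-1}]} .
\]
The two outer factors converge uniformly to continuous processes, and $\sum_i\|\mathcal E_i\|$ is bounded in probability. We may therefore freeze the outer factors on the intervals of a fixed fine partition $\cD_{m_0}$, with an error that is small in probability uniformly in $m$. On each such interval, $\sum\mathcal E_i\to0$ by (\ref{area}) and Lemma \ref{expansion}.

Hence the right side tends to $0$ when $t_l$ is a fixed dyadic point. Continuity gives the identity for all $s$ and $t$.
\end{proof}

\subsection{The phase at the singular end}
Put $\phi_t:=\theta_t-2\chi_t$, which is defined modulo $2\pi$. Let $\Phi$ be the flow (\ref{flow}) driven by $\widetilde W$. The paths $U$ and $U^{\widetilde W}$ have the same $K$. By Lemma \ref{energy}, the increments of $\Theta_n(x)$ in $n$ converge to those of the continuous lift of the limit motion on the circle. Thus, for dyadic $u$ and rational $x$,
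\begin{equation}\label{propagate}
\phi_1+\psi_1(x)=\Phi^x_{u,1}\big(\phi_u+\psi_u(x)\big),
\end{equation}
where the representative of $\phi_1$ is fixed by the case $x=0$. This identity holds path by path. So far nothing prevents $\phi_u$ from depending on the later noise.

\begin{lemma}\label{forget}
Conditionally on $k$, the point $e^{i\phi_u}$ is uniform on the circle and independent of the increments of $\widetilde W$ on $[u,1]$.
\end{lemma}
\begin{proof}
Let $s<u$ be dyadic and put $T:=T^{\widetilde W}_{s,u}$. The real linear map $A\mapsto T_{11}A+T_{12}\bar A$ of $\C$ has singular values $\|T\|^{\pm1}$. The major axis of its image ellipse consists of the multiples of a square root of
\[
d_s:=T_{11}T_{12}/|T_{11}T_{12}| .
\]
The image of a unit vector lies within distance $\|T\|^{-1}$ of this axis.

Apply the map to $e^{i\phi_s/2}$. The image is $\pm\varrho_se^{i\phi_u/2}$, where $\varrho_s$ is the limit of $|A^+_{\lfloor uN\rfloor+1}(0)|/|A^+_{\lfloor sN\rfloor+1}(0)|$. Hence
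\[
|e^{i\phi_u}-d_s|\le2\,\|T\|^{-1}\varrho_s^{-1}.
\]
By Lemma \ref{carmona} and Fatou's lemma, $\E[1_I\varrho_s^{-2}]\le C$ uniformly in $s$. Since $\|T\|\to\infty$ in probability as $s\to0$, we conclude that $d_s\to e^{i\phi_u}$ in probability.

Each $d_s$ is a function of the increments of $\widetilde W$ on $[s,u]$. It is uniform, because rotating $\widetilde W$ rotates $d_s$ by the same angle. Uniformity and independence pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (a)$\Rightarrow$(b)]
By Lemma \ref{carmona}, $\E[1_I|\psi_u(x)|]\le C|x|u$. So $|\psi_u(x)|\le\sqrt u$ with probability tending to $1$ as $u\to0$. On this event, (\ref{propagate}) and monotonicity of the flow give
\[
|\phi_1+\psi_1(x)-\Phi^x_{u,1}(\phi_u)|\le\Phi^x_{u,1}(\phi_u+\sqrt u)-\Phi^x_{u,1}(\phi_u-\sqrt u).
\]
By Lemma \ref{forget} and (\ref{flow}), the right side has mean $2\sqrt u$.

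Let $u\to0$, and use Lemmas \ref{forget} and \ref{model} together with $\chi_1=0$. Conditionally on $k$, the function $\theta_1+\psi_1(\cdot)$ on the rationals has the law of $\Theta^{\beta(k)}$, modulo a constant in $2\pi\Z$.

This holds for every limit point. The functions $\Theta_{N+1}$ are increasing, and the limit is continuous and strictly increasing. The convergence is therefore locally uniform, and the level sets converge. This is (b).
\end{proof}

\section{From level statistics to Fourier sums}
\subsection{Recovering the path from two spectra}
Let $U$ be a continuous path as in (\ref{canon}). We say that $b\in\cS$ \emph{fits} $U$ if, for every $s\in(0,1)$, there is $c_s\in\cS$ with $b(x)=Q_s(x)\cdot c_s(x)$. It is enough to check this for dyadic $s$.

We use the following theorem of de Branges \cite{dB}; see \cite[Ch.~5]{R}. Every holomorphic map from the upper half-plane to its closure in the Riemann sphere is the Weyl function of a canonical system, and the Hamiltonian is unique up to a change of the independent variable.

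\begin{lemma}\label{deB}
If $b$ fits $U$, then $b(iy)\to0$ as $y\to+\infty$. Moreover $K=\mathcal F(b)$ for a Borel map $\mathcal F$ that does not depend on $U$.
\end{lemma}
\begin{proof}
Fix $L>0$ and take $s=1-L/y$. Since $K$ is continuous at $t=1$, we have $Q_s(iy)\to\operatorname{diag}(e^{-L/2},e^{L/2})$. Hence $\limsup|b(iy)|\le e^{-L}$, which proves the first claim.

After the Cayley transform, $c_s$ is the Weyl function of some canonical system. Attach that system to the end of (\ref{canon}) on $[s,1]$. The combined system has Weyl function $b$. By uniqueness, $b$ determines $K$ on $[s,1]$ up to a change of variable, and the constant determinant fixes the variable.

Since $\cS$ is compact, the fitting pairs $(b,K)$ form a closed set. A map with a closed graph between these Polish spaces is Borel.
\end{proof}

\begin{proposition}\label{path}
Assume (b). For every limit point, conditionally on $k$, the path $U_t\cdot0$ has the law of $U^B_t\cdot0$, where $B$ is a log-Brownian motion of variance $2/\beta(k)$.
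\end{proposition}
\begin{proof}
Adjoin $(\xi_N,\xi_N')$ to the convergent variables, and call the limit $(\xi,\xi')$. By Lemma \ref{energy}, $b:=b_1$ equals $Q_s\cdot(U_s\cdot b_s)$ for dyadic $s$. Thus $b$ fits $U$.

Define $r$ by $b=(e^{ik}-r)/(e^{-ik}-r)$. By (\ref{br}), $r_{N+1}\to r$. By Lemma \ref{deB}, $r(iy)\to e^{ik}$, so $r$ maps the upper half-plane into itself.

The poles of $r_{N+1}$ are the points of $\xi_N$, and its zeros are the points of $\xi_N'$. It is negative from each pole to the next zero, and positive from each zero to the next pole. The exponential representation of Herglotz functions reads
\[
r_{N+1}(x)=|r_{N+1}(i)|\exp\int_{\{r_{N+1}<0\}}\Big(\frac1{\tau-x}-\frac\tau{1+\tau^2}\Big)d\tau .
\]
By (b), the sets $\xi$ and $\xi'$ interlace strictly and are unbounded in both directions. By dominated convergence, $r$ has the same representation, with the integral taken over the intervals from each point of $\xi$ to the next point of $\xi'$. The constant factor is fixed by $|r(iy)|\to1$. Hence $b=\mathcal B(k,\xi,\xi')$ for a universal Borel map $\mathcal B$, and
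\begin{equation}\label{recover}
K=\mathcal F\big(\mathcal B(k,\xi,\xi')\big).
\end{equation}

The same formula holds in the Brownian model. Fix $k$ and $\beta$, build $\Lambda$ from $U^B$, and put $b^{(u)}(x):=\Lambda_{u,1}(x)\cdot e^{i\vartheta}$. For $u<s$ this function lies in $Q_s\cdot\cS$. By Lemma \ref{model} and the Poisson formula, $b^{(u)}$ converges in distribution to the function $b^*\in\cS$ with boundary values $e^{i\Theta^\beta}$. A subsequential joint limit with $U^B$ gives a coupling in which $b^*$ fits $U^B$.

The function $r$ associated with $b^*$ has boundary values $\sin(\Theta^\beta/2-k)/\sin(\Theta^\beta/2)$. These are negative exactly from each point of $\xi_0^\beta$ to the next point of $\xi^\beta_{2k}$. Thus $b^*=\mathcal B(k,\xi^\beta_0,\xi^\beta_{2k})$, and (\ref{recover}) holds for $U^B$ with these two point processes. By (b), the arguments of $\mathcal B$ have the same law in the two cases.
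\end{proof}

\subsection{Recovering the Fourier sums}
\begin{proof}[Proof of Theorem \ref{main}, (b)$\Rightarrow$(a)]
Fix a limit point. By Proposition \ref{path} and Section 2.2, there is a unique decomposition
\[
U_t=U^B_t\,R(-\chi_t).
\]
Here $B$ is a measurable function of $(k,K)$ and is, conditionally on $k$, a log-Brownian motion of variance $2/\beta(k)$. The process $\chi$ is continuous, with $\chi_1=0$.

Since $Q$ depends only on $K$, and rotations commute, fact (ii) of Section 2.2 gives $U^y_t=U^{B^y}_tR(-\chi_t)$. Thus the decomposition of $U^y$ is $(B^y,\chi)$. By Lemma \ref{shift}, $(k,\chi,B)$ and $(k,\chi,B^y)$ have the same law for $y\in2\pi\Z$. By Lemma \ref{mixing}, $\chi$ and $B$ are conditionally independent given $k$.

The matrix $Y_J^2$ is diagonal, so Lemma \ref{expansion} gives, for every dyadic $J_0$,
\[
W_{J_0}=\lim_{m\to\infty}\sum_{J\in\cD_m,\,J\subset J_0}(T_J)_{12}\quad\text{in probability}.
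\]
For $J=(s,t]$ we have $(T_J)_{12}=e^{i(\chi_s+\chi_t)}(T^B_{s,t})_{12}$. Conditionally on $(k,\chi)$, these terms are independent and rotation invariant. Their second moments are $(2/\beta(k))\,\ell(J)(1+o(1))$, and their fourth moments are $O(\ell(J)^2)$.

By Lyapunov's central limit theorem, the increments of $W$ over disjoint dyadic intervals are, conditionally on $k$, independent rotation invariant Gaussians with variances $(2/\beta(k))\,\ell(J_0)$. Continuity of $W$ and Lemma \ref{reform} give (a).
\end{proof}

\section{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{single}]
Let $\mathcal A_N$ be events depending only on $V$, with probabilities bounded below. The law of $V$ conditioned on $\mathcal A_N$ satisfies (A). It also satisfies (a), by Lemmas \ref{shift} and \ref{mixing} with $X$ the limit of $1_{\mathcal A_N}$. Hence it satisfies (b).

Let $h$ be a bounded functional of $(k,\xi_N,\xi'_N)$ that is almost surely continuous at the limit. Take for $\mathcal A_N$ the event that $\E[h|V]$ lies more than $\varepsilon$ above its limit value, or the event that it lies more than $\varepsilon$ below. The previous paragraph shows that the probability of either event tends to $0$. This is the first assertion.

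Let $d$ be the smallest positive point of $\xi_N$. For $k_j<k<k_{j+1}$ we have $d=2N(k_{j+1}-k)+O(1/N)$ whenever either side is bounded. Integrating over each gap gives
\[
\E[1_If'(d)\,|\,V]=\frac1{2\pi N}\sum_{k_j\in I}f\big(2N(k_{j+1}-k_j)\big)+O(1/N).
\]
For $\mathrm{Sine}_\beta$, the same computation gives $\E f'(d)=(2\pi)^{-1}\int f\,dp_\beta$. Apply the first assertion to $h=1_If'(d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
In (1)--(3) we verify (A), and (a) with $\sigma=\lambda$. By Lemma \ref{reform} we need not check joint convergence with $k$. We take $\omega(n)=1/n$ except in (3).

\smallskip
(1) The Marcinkiewicz--Zygmund and Minkowski inequalities give (A). Lindeberg's theorem gives (a) at each fixed $k\ne\pi/2$. If $X_1$ is bounded, all moments converge as well.

\smallskip
(2) Put $P_J(\theta):=\sum_{n\in J}\mathsf f(n)n^{-1/2}e^{in\theta}$. Then
\[
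F_J(k)=\frac\lambda{\sqrt2}\Big(P_J(\alpha+2k)+\overline{P_J(\alpha-2k)}\Big).
\]
The equations $n_1+n_2=n_3+n_4$ and $n_1n_2=n_3n_4$ force $\{n_1,n_2\}=\{n_3,n_4\}$. Hence $\E|P_J(\theta)|^4\le2\omega(J)^2$ for uniform $\theta$. This gives (A) with $p=4$, including the bound at $k=0$.

Expand a mixed moment of sums over subintervals of $(sN,N]$. Averaging over $\mathsf f$ and $\alpha$ leaves the solutions of
\[
n_1\cdots n_j=n'_1\cdots n'_l,\qquad n_1+\dots+n_j=n'_1+\dots+n'_l .
\]
For large $N$ the first equation forces $j=l$. By Benatar--Nishry--Rodgers \cite{BNR}, this system has $(j!+o(1))N^j$ solutions in $[1,N]^{2j}$. So all but $o(N^j)$ solutions have $n'$ equal to a permutation of $n$.

Each term has size $O(N^{-j})$. The permutation terms are exactly those that remain when $\mathsf f(n)$ is replaced by an i.i.d.\ sequence of uniform phases. The moments therefore have the same limits as in case (1) with $X_n=\sqrt2\cos(\text{uniform})$. This proves (a).

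\smallskip
(3) Take $\omega(n)=V(n)^2/\lambda^2$. Since $b\log3/\log2$ is equidistributed modulo $1$, the number of $n_j$ in $(sN,tN]$ is asymptotic to $\log N\log(t/s)/(\log2\log3)$. This gives A(1). The sum $F_J(0)$ alternates with decreasing terms, so $|F_J(0)|\le\lambda\,\omega(J)^{1/2}$.

We use the $S$-unit theorem \cite{E}: up to a common factor, an equation $\pm m_1\pm\dots\pm m_r=0$ has only finitely many solutions in integers $2^a3^b$ with no vanishing proper subsum. Its use for such sums goes back at least to Philipp \cite{P}.

For $r=4$ the theorem shows that $m_1+m_2=m_3+m_4$ has $O(L^2)$ solutions in any set of $L$ such integers. The nonzero values of $|V|$ on $(sN,N]$ are comparable, so A(2) holds with $p=4$.

A mixed moment of order $r$ is a sum over solutions of $\pm m_1\pm\dots\pm m_r=0$. There are $L=O(\log N)$ available integers, and each term has size $O((\log N)^{-r/2})$. Split a solution into minimal vanishing subsums. Each subsum has $O(L)$ possible values of its entries. Solutions containing a subsum of length at least $3$ therefore contribute $o(1)$. The remaining solutions are pairings, and they give Wick's formula. This proves (a).

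\smallskip
(4) On an aligned dyadic block of length $2^j$, the Rudin--Shapiro sum has modulus at most $2^{(j+1)/2}$ \cite{Ru}. Hence $|\sum_{n\in J}\epsilon_ne^{in\theta}|\le C|J|^{1/2}$ for all intervals $J$ and all $\theta$. By partial summation, $\sup_k|F_J(k)|\le C_s\,\omega(J)^{1/2}$.

Thus (A) holds. But $F_{(N/2,N]}$ is uniformly bounded, so (a) fails for every $\sigma$. By Theorem \ref{main}, (b) fails as well.
\end{proof}

\end{document}
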